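\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newenvironment{stmt}{\begin{list}{}{\setlength{\leftmargin}{3.2em}\setlength{\labelwidth}{2.7em}}\refstepcounter{equation}\item[(\theequation)]}{\end{list}}

\begin{document}

\title{Projecta, the Minimal Pair Problem, and Infima of $\alpha$-Recursively Enumerable Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the admissible ordinals $\alpha$ for which there is a minimal pair of $\alpha$-recursively enumerable degrees. Lerman and Sacks constructed such pairs in 1972 for all $\alpha$ outside a class which they called refractory, and Shore and Maass later treated the $\Sigma_2$-admissible ordinals. We show that for the remaining ordinals the answer is given by a reflection property. We also prove a dichotomy: either there is a minimal pair, or no two incomparable $\alpha$-r.e.\ degrees have an infimum, so that the only lattices which embed in these degrees are chains. Both alternatives occur among the remaining ordinals, even for ordinals with the same greatest cardinal, $\Sigma_2$-projectum and $\Sigma_2$-cofinality. The reflection property and the examples come from hierarchies of constructible levels with a common projectum, the device which Walsh used to model a predicative response to the Russell-Myhill paradox.
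\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

Two nonzero recursively enumerable degrees form a \emph{minimal pair} when their infimum is $\mathbf{0}$. Lachlan \cite{La} and Yates \cite{Ya} showed that such pairs exist. When $\omega$ is replaced by an arbitrary admissible ordinal $\alpha$, the solution of Post's problem survives, as do the splitting and density theorems (cf.\ \cite{Sa}, \cite{CF}). But the minimal pair theorem has been lifted only under additional hypotheses on $\alpha$ (\cite{LS}, \cite{Sh78}, \cite{Ma77}). The aim of this paper is to say exactly when it lifts, and what becomes of infima in general when it does not.

The answer is the Dichotomy Theorem~(\ref{main}). The ordinals not covered by the earlier work are those which are refractory and not $\Sigma_2$-admissible. We isolate a failure of reflection, which we call being \emph{crowded}, and we show that such an ordinal has a minimal pair if and only if it is not crowded. When it is crowded, every nontrivial infimum disappears, and not only those equal to $\mathbf{0}$.

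The guiding idea comes from Walsh's consistency proof for a predicative version of Church's intensional logic (\cite{Wa} \S5). He uses an increasing sequence of admissible levels of the constructible hierarchy, all with the same projectum. A single stock of objects then supplies codes for the entities at every level, by way of partial definable surjections. In his setting this lets every higher-order entity be presented by an object. In ours it lets a single $\alpha$-finite stock of requirements place obstacles cofinally in every level. The definition of a crowded ordinal abstracts this feature of his hierarchies.

In \S\ref{s2} we fix the framework, and in \S\ref{s3} we describe the problem and the earlier results. The main theorem is stated in \S\ref{s4}, and in \S\ref{s5} we use hierarchies with a common projectum to show that both of its alternatives occur. Its two halves are proved in \S\ref{s6} and \S\ref{s7}, with two fine-structural propositions deferred to the appendices. Apart from textbook facts about admissible ordinals, the only result which we import is the theorem of Lerman and Sacks~(\ref{LS}).

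\section{The Framework of $\alpha$-Recursion Theory}\label{s2}

Throughout, $\alpha>\omega$ is admissible, and definability is over $L_\alpha$ with parameters. The facts recalled in this section can be found in \cite{Sa} Part~C and \cite{CF}. A set is \emph{$\alpha$-finite} if it belongs to $L_\alpha$, \emph{$\alpha$-r.e.}\ if it is $\Sigma_1$, and \emph{$\alpha$-recursive} if it is $\Delta_1$. An \emph{$\alpha$-cardinal} is an infinite cardinal in the sense of $L_\alpha$. We write $\langle i,y\rangle$ for G\"odel's pairing function, and we call $\{\langle i,y\rangle:y<\alpha\}$ \emph{column~$i$}.

Fix a universal $\Sigma_1$ formula and let $W_e$, for $e<\alpha$, be the sets which it defines. For $s>e$, let $W_{e,s}$ consist of those members of $W_e\cap L_s$ which have a witness in $L_s$, and for $s\le e$ let it be empty. We say that $u$ \emph{enters} $W_e$ at the least $s$ with $u\in W_{e,s}$. This stage is a successor, and it exceeds $u$ if $u$ is an ordinal. We write $A_s$ for an enumeration of this kind of an $\alpha$-r.e.\ set $A\subseteq\alpha$.

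For $X,Y\subseteq\alpha$, one writes $Y\le_\alpha X$ if each of the conditions $K\subseteq Y$ and $K\cap Y=\emptyset$ on $\alpha$-finite sets $K$ can be put in the form
\begin{equation}
\exists H,J\in L_\alpha\ [(K,H,J)\in W_e\ \&\ H\subseteq X\ \&\ J\cap X=\emptyset]
\end{equation}
The induced equivalence classes are the \emph{$\alpha$-degrees}. Infima will be taken in the partial order of $\alpha$-r.e.\ degrees, and an $\alpha$-r.e.\ set is \emph{incomplete} if its degree is not the greatest of these. A set $X$ is \emph{regular} if $X\cap s$ is $\alpha$-finite for all $s<\alpha$. For regular $X$, the conditions of the displayed form are those which are $\Sigma_1$ over $(L_\alpha,X)$, or $\Sigma_1(X)$ for short, and we define $W^X_e$ and $W^X_{e,s}$ as above. If $(L_\alpha,X)$ is moreover admissible, then $Y\le_\alpha X$ if and only if $Y$ is $\Delta_1(X)$, and we then say that $Y$ is \emph{$X$-recursive}.

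When the oracle $A$ is $\alpha$-r.e., the condition $H\subseteq A$ is itself $\Sigma_1$, so only negative information matters. This allows the following terminology:
\begin{stmt}\label{comp}
(Computations) A \emph{computation} for $e$ and $x$ is a triple $(x,v,J)\in W_e$ with $v<2$ and $J\subseteq\alpha$. Its \emph{value} is $v$, and it is \emph{true} if $J\cap A=\emptyset$. The \emph{current} computation at stage $s$ is the first to have entered among those in $W_{e,s}$ with $J\cap A_s=\emptyset$, ties being broken by $<_L$. It remains current until it is \emph{destroyed}, that is, until a member of $J$ enters $A$.
\end{stmt}
If $D\le_\alpha A$, then some $e$ \emph{computes $D$ from $A$}: every $x$ has a true computation, and all of its true computations have value $D(x)$. If $A$ is regular, then the current computation for $x$ is eventually a fixed true one. Given two oracles and an index for each, we say that $x$ is \emph{agreed} at stage $s$, with value $v$, if both current computations for $x$ exist and have value $v$.

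The \emph{$\Sigma_n$-projectum} of $\alpha$ is the least $\rho$ such that some partial $\Sigma_n$ function maps $\rho$ onto $\alpha$. By Jensen \cite{Je}, every $\Sigma_n$ subset of a smaller ordinal is $\alpha$-finite. If the $\Sigma_1$-projectum is less than $\alpha$, then it is the greatest $\alpha$-cardinal. Otherwise $\alpha$ is called \emph{nonprojectible}, and this is equivalent to:
\begin{stmt}\label{bound}
(Bounding Principle) If $\varphi$ is $\Sigma_1$ and $K$ is $\alpha$-finite, then there is $s<\alpha$ such that every $u\in K$ which satisfies $\varphi$ has a witness in $L_s$.
\end{stmt}
So when $\alpha$ is nonprojectible, all $\alpha$-r.e.\ sets are regular. The \emph{$\Sigma_2$-cofinality} of $\alpha$ is the least $\lambda$ such that some total $\Sigma_2$ function on $\lambda$ has range unbounded in $\alpha$. If $\lambda=\alpha$, then $\alpha$ is \emph{$\Sigma_2$-admissible}.

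We approximate $\Sigma_2$ functions in the usual way. Suppose that $f(j)=\beta$ if and only if $\exists w\,\psi(j,\beta,w)$, where $\psi$ is $\Pi_1$ and $w$ ranges over ordinals. Call a code $q=\langle\beta,w\rangle$ \emph{refuted} for $j$ at stage $s$ if $q<s$ and $L_s$ contains a counterexample to $\psi(j,\beta,w)$. Let $q(j,s)$ be the least code which is not refuted, and let $f(j,s)$ be its first coordinate. By admissibility:
\begin{stmt}\label{approx}
(Approximation) If $j\in\mathrm{dom}(f)$, then $q(j,s)$ is eventually constant, and then $f(j,s)=f(j)$. Otherwise $q(j,s)$ changes unboundedly often.
\end{stmt}
The same choice of a least code shows that every $\Sigma_2$ relation is uniformized by a $\Sigma_2$ function.

Finally, a \emph{club} is a closed unbounded subset of $\alpha$. Since $\alpha>\omega$, an $\alpha$-finite family of uniformly $\alpha$-recursive clubs has an $\alpha$-recursive club as its intersection: one passes $\omega$ times to the supremum of the next elements. The same holds for $X$-recursive clubs when $(L_\alpha,X)$ is admissible.

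\section{The Minimal Pair Problem and Earlier Results}\label{s3}

A function $u:\kappa\to\alpha$ is \emph{tame} if it has an $\alpha$-recursive approximation $u(\xi,s)$ which, for each $\eta<\kappa$, is from some stage onward correct on all $\xi<\eta$ at once. Lerman and Sacks drew attention to the following class:\footnote{In the customary notation the condition reads $\sigma2p\,\alpha=\mathrm{gc}\,\alpha<t\sigma2p\,\alpha$.}
\begin{stmt}\label{refr}
(Refractory Ordinals) The ordinal $\alpha$ is \emph{refractory} if there is a greatest $\alpha$-cardinal $\kappa$, the $\Sigma_2$-projectum of $\alpha$ is $\kappa$, and there is no tame surjection from $\kappa$ onto $\alpha$.
\end{stmt}
Their theorem is then:
\begin{stmt}\label{LS}
(Lerman-Sacks Theorem \cite{LS}) If $\alpha$ is not refractory, then there is a minimal pair of $\alpha$-r.e.\ degrees.
\end{stmt}
Note that every refractory ordinal is nonprojectible. For otherwise there is a partial $\Sigma_1$ surjection from $\kappa$ onto $\alpha$ whose domain has $\alpha$-finite intersection with each $\eta<\kappa$. Giving it the value $0$ where it is undefined produces a tame surjection.

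It is easy to say where the difficulty lies. In a minimal pair construction, each negative requirement alternately imposes and drops a restraint, and a positive requirement needs a stage at which the restraints of higher priority are low simultaneously. If there are fewer than $\kappa$ of them, then a cardinality argument provides such a stage. For refractory $\alpha$, one cannot simply arrange the priorities so that there are always fewer than $\kappa$. Shore \cite{Sh78} and Maass \cite{Ma77} overcame this for $\Sigma_2$-admissible $\alpha$. To our knowledge, the published literature leaves the problem open for the refractory ordinals which are not $\Sigma_2$-admissible.

The closest negative result known to us concerns arithmetic. Chong, Qian, Slaman and Yang \cite{CQSY} showed that in models of $\Sigma_2$-collection without $\Sigma_2$-induction, every nonrecursive r.e.\ set is prompt, so that there are no minimal pairs. We take from them the plan of proving that all nonrecursive sets are prompt. Their theorem does not transfer on the basis of the familiar analogies, since $\aleph_\omega^L$ shares many features with their models and yet has a minimal pair by~(\ref{LS}). As for infima more generally, Greenberg \cite{Gr} showed that the embeddability of certain nondistributive lattices in the $\alpha$-r.e.\ degrees depends on $\alpha$. Our results show that the same is true of the four-element Boolean algebra.

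\section{Crowded Ordinals and the Dichotomy}\label{s4}

All that we need to retain about a restraint is the set of stages at which it is dropped. So we define:
\begin{stmt}\label{marker}
(Markers and Windows) A \emph{marker} is a closed set $E\subseteq\alpha$ with $0\in E$. Its \emph{position} at stage $s$ is $m(E,s)=\sup(E\cap[0,s])$. A \emph{family of markers} is a uniformly $\alpha$-recursive sequence $(E_\nu)_{\nu\in N}$ of markers with $N$ $\alpha$-finite. A stage $c$ is a \emph{window} for the family if there is $y<c$ such that no position $m(E_\nu,c)$ lies strictly between $y$ and $c$.
\end{stmt}
Thus at a window, each marker has either just moved or has been at rest since stage $y$. Our central notion is the following:
\begin{stmt}\label{crowded}
(Crowded and Exceptional Ordinals) The ordinal $\alpha$ is \emph{crowded} if there is a family of markers and an $\alpha$-recursive club which contains no window for it. It is \emph{exceptional} if it is refractory, not $\Sigma_2$-admissible, and crowded.
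\end{stmt}
That a marker eventually comes to rest is a $\Sigma_2$ assertion. So to deny that $\alpha$ is crowded is to assert a Mahlo-like reflection principle: every $\alpha$-recursive club contains a stage at which the apparent witnesses to a given $\alpha$-finite list of such assertions are bounded.

In this language, the cardinality argument of Lerman and Sacks reads:
\begin{stmt}\label{small}
(Proposition on Small Families) If $\kappa$ is an $\alpha$-cardinal and $j<\kappa$, then every family of markers indexed by $j\times2$ has a window in every $\alpha$-recursive club.
\end{stmt}
To see this, let $\mu\le\kappa$ be the least $\alpha$-cardinal above $j$, which is regular in $L_\alpha$. The supremum $c$ of the first $\mu$ elements of the club belongs to the club and has cofinality $\mu$ in $L_\alpha$. The positions below $c$ form an $\alpha$-finite set of size less than $\mu$, so they are bounded in $c$.

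We can now state the main result:
\begin{stmt}\label{main}
(Dichotomy Theorem) For every admissible $\alpha>\omega$, the following are equivalent: (I)~there is a minimal pair of $\alpha$-r.e.\ degrees; (II)~some two incomparable $\alpha$-r.e.\ degrees have an infimum; (III)~$\alpha$ is not exceptional.
\end{stmt}
In particular, either the four-element Boolean algebra embeds in the $\alpha$-r.e.\ degrees as a lattice, with its least element going to $\mathbf{0}$, or else the only lattices which embed are chains.

Clearly (I) implies (II). That (II) implies (III) is the content of the following result, proved in \S\ref{s6}:
\begin{stmt}\label{noinf}
(Theorem on the Absence of Infima) Suppose that $\alpha$ is exceptional, that $A,B$ are $\alpha$-r.e.\ sets of incomparable degree, and that $X\le_\alpha A,B$ is $\alpha$-r.e. Then there is an $\alpha$-r.e.\ set $Y\le_\alpha A,B$ with $Y\not\le_\alpha X$.
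\end{stmt}
That (III) implies (I) follows from the Lerman-Sacks Theorem~(\ref{LS}) together with the next result, proved in \S\ref{s7}:
\begin{stmt}\label{exist}
(Theorem on the Existence of Minimal Pairs) Suppose that $\alpha$ is refractory, and that $\alpha$ is either not crowded or $\Sigma_2$-admissible. Then there is a minimal pair of $\alpha$-r.e.\ degrees.
\end{stmt}
The $\Sigma_2$-admissible case is the one due to Shore and Maass. We include it because a single construction handles both cases.

\section{Hierarchies with a Common Projectum}\label{s5}

In this section we show that both alternatives occur among the ordinals left open by the earlier work. Let $\kappa$ be a regular uncountable cardinal of $L$, let $\kappa^+$ be its successor in $L$, and fix $\gamma$ with $\kappa\le\gamma<\kappa^+$. Call $\beta<\kappa^+$ \emph{stable} if $L_\beta\prec_{\Sigma_1}L_{\kappa^+}$. We consider two increasing sequences $\alpha_0<\alpha_1<\cdots$:
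\begin{stmt}
(Narrow and Wide Hierarchies) The \emph{narrow hierarchy} lists the first $\omega$ stable ordinals above $\gamma$. The \emph{wide hierarchy} lists the first $\omega$ stable ordinals $\beta>\gamma$ such that $L_\beta$ satisfies ZF without the power set axiom.
\end{stmt}
Both exist, since $L_\beta\prec L_{\kappa^+}$ for unboundedly many $\beta<\kappa^+$. We show:
\begin{stmt}\label{examples}
(Theorem on the Two Hierarchies) For either hierarchy, $\alpha=\sup_n\alpha_n$ is admissible and refractory, with greatest cardinal $\kappa$ and $\Sigma_2$-cofinality $\omega$. It is crowded for the narrow hierarchy and not crowded for the wide hierarchy.
\end{stmt}

We begin with the common features. Since $L_{\alpha_n}\prec_{\Sigma_1}L_\alpha\prec_{\Sigma_1}L_{\kappa^+}$ for all $n$, the Bounding Principle~(\ref{bound}) holds, and so $\alpha$ is admissible. Likewise every nonempty $\alpha$-finite set is the image of $\kappa$ under an $\alpha$-finite map, so $\kappa$ is the greatest $\alpha$-cardinal. Stability is a $\Pi_1$ property over $L_\alpha$, and hence $n\mapsto\alpha_n$ is $\Sigma_2$. So the $\Sigma_2$-cofinality is $\omega$. Combining this map with the $<_L$-least surjections $\kappa\to\alpha_n$ gives a $\Sigma_2$ surjection from $\kappa$ onto $\alpha$. No smaller domain will do, since $\kappa$ is a cardinal of $L$. Finally, suppose that $u:\kappa\to\alpha$ were a tame surjection. By the regularity of $\kappa$ in $L$, some $\eta<\kappa$ contains a preimage of every $\alpha_n$. But $u\upharpoonright\eta$ is $\alpha$-finite and so has bounded range. Thus $\alpha$ is refractory.

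Now consider the wide hierarchy. Let a family $(E_\nu)_{\nu\in N}$ and an $\alpha$-recursive club $C$ be given, and choose $n$ so that $L_{\alpha_n}$ contains $N$ and all the defining parameters. By stability, $C$ is unbounded in $\alpha_n$, and so $\alpha_n\in C$. The sets $E_\nu\cap\alpha_n$ are uniformly definable over $L_{\alpha_n}$. So by replacement in $L_{\alpha_n}$, the maxima of those which are bounded in $\alpha_n$ have a common bound below $\alpha_n$. Hence $\alpha_n$ is a window, and $\alpha$ is not crowded.

For the narrow hierarchy, we use the fact that its successor levels all project to $\kappa$, by a single definition:\footnote{So these levels form an intensional hierarchy in the sense of \cite{Wa} \S5, with $\Sigma_1$-definability at each position and with $\kappa$ as the domain of objects. The map $\xi\mapsto h(\xi,\alpha_n)$ is the counterpart of his presentation function. Hulls of this kind were used in $\alpha$-recursion theory by Sacks and Simpson \cite{SS}.}
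\begin{stmt}\label{present}
(Proposition on Presentations) There is a partial $\alpha$-recursive function $h$ such that, for each $n$, the partial map $\xi\mapsto h(\xi,\alpha_n)$ sends $\kappa$ onto $L_{\alpha_{n+1}}$.
\end{stmt}
For, let $h(\xi,t)$ be the value of the canonical $\Sigma_1$ Skolem function at $\kappa$, $t$, and the formula and finite tuple from $\kappa$ which are coded by $\xi$. The range $H$ of $h(\cdot,\alpha_n)$ is a $\Sigma_1$-elementary substructure of $L_\alpha$. It is transitive, since it includes $\kappa$ and contains a surjection from $\kappa$ onto each of its nonempty members. By condensation, $H=L_\beta$ for some stable $\beta>\alpha_n$. Since $H\subseteq L_{\alpha_{n+1}}$ by stability, we have $\beta=\alpha_{n+1}$.

Say that $h(\xi,t)$ \emph{converges at} the least stage $s$ such that $L_s$ contains the arguments, the value and a witness. This stage is a successor. By~(\ref{present}) and stability, the stages at which the various $h(\xi,\alpha_n)$ converge form a cofinal subset of $\alpha_{n+1}$. We now define markers for $n<\omega$ and $\xi<\kappa$:
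\begin{equation}
\begin{aligned}
E_0&=\{0,\alpha_0\}\\
E_{n,\xi}&=E_n\cup\{s+1: h(\xi,m(E_n,s))\text{ converges at }s+1\}\\
E_{n+1}&=\text{the closure of }\textstyle\bigcup_{\xi<\kappa}E_{n,\xi}
\end{aligned}
\end{equation}
These sets are uniformly $\alpha$-recursive, since their parts up to any stage are computed by a recursion of length $\omega$. Each $E_{n,\xi}$ is closed, since it acquires at most one new point while $E_n$ is at rest. By induction, $\max E_n=\alpha_n$. For, the new points of $E_{n,\xi}$ arising from $s<\alpha_n$ lie below $\alpha_n$, and those arising from $s\ge\alpha_n$ are, as $\xi$ varies, cofinal in $\alpha_{n+1}$.

Let $C$ be the set of limit points of $\bigcup_nE_n$ above $\alpha_0$. This is an $\alpha$-recursive club, and we claim that it contains no window for the family consisting of all the $E_n$ and $E_{n,\xi}$. Let $c\in C$ and $y<c$. If $c$ belongs to no $E_n$, choose $n$ such that $E_n$ meets the interval $(y,c)$. Then $y<m(E_n,c)<c$. Otherwise, since $c\notin E_0$, there is $n$ with $c\in E_{n+1}\setminus E_n$. As $c$ is a limit ordinal, it belongs to no $E_{n,\xi}$, and so it is a limit point of their union. Hence $y<m(E_{n,\xi},c)<c$ for some $\xi$. So $\alpha$ is crowded, and this completes the proof of~(\ref{examples}).

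There are also countable examples of both kinds. For, being exceptional is a first-order property of $L_\alpha$, as are being refractory and being $\Sigma_2$-admissible, and so one may collapse a countable elementary substructure.

\section{Promptness and the Absence of Infima}\label{s6}

In this section $\alpha$ is exceptional, $\kappa$ is its greatest cardinal and $\lambda$ is its $\Sigma_2$-cofinality. Our goal is the Theorem on the Absence of Infima~(\ref{noinf}). We need two facts which do not involve crowdedness. The first is proved in Appendix~1:
\begin{stmt}\label{select}
(Proposition on Selection) We have $\lambda<\kappa$, and there is a nondecreasing $\Sigma_2$ function $g:\lambda\to\alpha$ with unbounded range. Further, suppose that $K$ is $\alpha$-finite, that $S\subseteq\lambda\times K$ is $\Sigma_2$, and that $\forall n<\lambda\ \exists u\ S(n,u)$. Then there is an $\alpha$-finite function $f$, whose domain $Z$ is unbounded in $\lambda$, such that $S(n,f(n))$ for all $n\in Z$.
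\end{stmt}
The second is proved in Appendix~2:
\begin{stmt}\label{incomplete}
(Proposition on Incomplete Sets) If $X$ is an incomplete $\alpha$-r.e.\ set, then the Bounding Principle~(\ref{bound}) holds for $\Sigma_1(X)$ formulas, so that $(L_\alpha,X)$ is admissible. Moreover, every $\Sigma_2(X)$ relation is $\Sigma_2$.
\end{stmt}
Crowdedness is used to prove the following:\footnote{For promptness in the classical setting, and for its role in ruling out minimal pairs, see \cite{MSS} and \cite{AJSS}.}
\begin{stmt}\label{prompt}
(Promptness Theorem) Suppose that $X$ and $A$ are $\alpha$-r.e.\ and $A\not\le_\alpha X$. Then there is a total $X$-recursive function $p$ with $p(s)\ge s$ and with the following property. Whenever $W^X_i$ contains unboundedly many ordinals, some ordinal $x$ enters $W^X_i$ at a stage $s$ such that $A_s\cap x\ne A_{p(s)}\cap x$.
\end{stmt}
Here $X$ is incomplete, so~(\ref{incomplete}) applies to it. Fix a family $(E_\nu)_{\nu\in N}$ and an $\alpha$-recursive club $C$ which contains no window for it. Let $g(n,s)$ approximate the function $g$ from~(\ref{select}).

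For each $n<\lambda$ we make one \emph{attempt} to compute $A$ from $X$. Each marker $\nu$ is given two \emph{stations} $(\nu,0)$ and $(\nu,1)$, at which we conduct trials. A \emph{trial} is a tuple $(\nu,k,i,x,r)$, opened at stage $r$ at station $(\nu,k)$, in which we wait for $A$ to change below $x$. It is \emph{pending} at $s$ if $r<s$ and it has not been closed before stage $s$. A pending trial \emph{succeeds} at $s$ if $A_s\cap x\ne A_r\cap x$. It is \emph{fresh} at $s$ if it does not succeed at $s$ and $E_\nu\cap(r,s]=\emptyset$.
\begin{stmt}\label{attempt}
(Stage $s$ of Attempt $n$)

(a) Declare $s$ a \emph{checkpoint} if $s\in C$ and every $\nu$ with $s\notin E_\nu$ has a trial which is fresh at $s$.

(b) Call a pending trial \emph{locked} if there is a greatest checkpoint $c\le s$ and the trial was fresh at $c$. Close every trial which succeeds, and every pending trial which is neither fresh nor locked.

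(c) For each $\nu$ with no fresh trial, look for a triple $(k,i,x)$ such that: station $(\nu,k)$ now has no unclosed trial; $i<g(n,s)$; no trial beginning with $(\nu,k,i)$ has yet succeeded; and $x$ is an ordinal which enters $W^X_i$ at $s$, with $x\ge m(E_\nu,s)$. If there is one, open the trial $(\nu,k,i,x,s)$ for the least such triple.
\end{stmt}
By the admissibility of $(L_\alpha,X)$, this recursion is $X$-recursive, uniformly in $n$.

Let us record two features of attempt $n$. First, a marker has at most one fresh trial at any stage. For, if there were two, the older would have been fresh when the younger was opened. Hence a marker also has at most one locked trial. So if $\nu$ has no fresh trial, then one of its two stations is vacant after step~(b).

Second, there is a stage $r_n$ after which $g(n,s)=g(n)$ and no trial succeeds. For, the values $g(n,s)$ are eventually constant and hence are bounded by some $\beta<\alpha$. A station holds one trial at a time, so by step~(c) each triple $(\nu,k,i)\in N\times2\times\beta$ has at most one successful trial. The stages of these successes are bounded, by~(\ref{incomplete}).

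Now let $D_\nu$ be the set of stages $s$ such that $s\in E_\nu$ or $\nu$ has a trial which is fresh at $s$. The heart of the argument is this:
\begin{stmt}\label{stall}
(Proposition that Every Attempt Stalls) In each attempt, some $D_\nu$ is bounded.
\end{stmt}
Suppose not. We first check that each $D_\nu$ is closed above $r_n$. Let $s>r_n$ be a limit point of $D_\nu$ with $s\notin E_\nu$. Choose $s'\in D_\nu$ strictly between $\max(r_n,m(E_\nu,s))$ and $s$. Then $\nu$ has a fresh trial at $s'$. This trial never succeeds, and the marker does not move in $(s',s]$, so the trial is still fresh at $s$. Thus $s\in D_\nu$. It follows that the checkpoints above $r_n$, which are the elements of $C\cap\bigcap_\nu D_\nu$ above $r_n$, form an $X$-recursive club.

We claim that $A\cap c=A_c\cap c$ for each checkpoint $c>r_n$. Otherwise some $y<c$ enters $A$ at a stage $s+1$ with $s\ge c$. Let $c'$ be the greatest checkpoint $\le s$. Since $c'\in C$ is not a window, there is $\nu$ with $y<m(E_\nu,c')<c'$. Then $c'\notin E_\nu$, so some trial $(\nu,k,i,x,r)$ is fresh at $c'$, and
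\begin{equation}
x\ge m(E_\nu,r)=m(E_\nu,c')>y
\end{equation}
This trial is locked throughout $[c',s]$. So it is pending at $s+1$, where it succeeds. This contradicts the choice of $r_n$ and proves the claim. But the claim makes $A$ $X$-recursive, contrary to hypothesis. So~(\ref{stall}) holds.

Let $S(n,\nu,k)$ say that, in attempt $n$, for all sufficiently large $s$ we have $s\notin D_\nu$ and no trial at station $(\nu,k)$ is pending at $s$. For each $n$ there is such a station. Indeed, take $\nu$ and $t>r_n$ with $D_\nu\subseteq t$. No trial for $\nu$ is opened at any stage $s\ge t$, since it would be fresh at $s+1$. So a station of $\nu$ which is vacant after step~(b) of stage $t$ stays vacant. Moreover:
\begin{stmt}\label{station}
If $S(n,\nu,k)$, then every trial at station $(\nu,k)$ in attempt $n$ is eventually closed. Further, for each $i<g(n)$ such that $W^X_i$ contains unboundedly many ordinals, some trial beginning with $(\nu,k,i)$ succeeds.
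\end{stmt}
The first assertion is immediate. For the second, take $t>r_n$ so large that the condition in $S(n,\nu,k)$ holds from $t$ on. Choose an ordinal $x\ge t$ in $W^X_i$, and let $s>t$ be the stage at which it enters. Then $\nu$ has no fresh trial at $s$, the station $(\nu,k)$ is vacant, and $x\ge m(E_\nu,s)$. If no trial beginning with $(\nu,k,i)$ had succeeded, step~(c) would open a trial for $\nu$, and we would have $s+1\in D_\nu$.

The relation $S$ is $\Sigma_2(X)$, and hence is $\Sigma_2$ by~(\ref{incomplete}). So the Proposition on Selection~(\ref{select}) gives an $\alpha$-finite function $f$, with domain $Z$ unbounded in $\lambda$, which picks such a station $f(n)$ for each $n\in Z$. Let $p(s)$ be the least $t\ge s$ such that, for all $n\in Z$, any trial opened at stage $s$ at station $f(n)$ in attempt $n$ has been closed by stage $t$. By~(\ref{station}) and admissibility, $p$ is total and $X$-recursive. Given $W^X_i$ with unboundedly many ordinals, choose $n\in Z$ with $g(n)>i$. By~(\ref{station}), some trial $(\nu,k,i,x,s)$ at station $f(n)$ succeeds, and it does so by stage $p(s)$. Then $x$ enters $W^X_i$ at $s$ and $A_s\cap x\ne A_{p(s)}\cap x$. This proves the Promptness Theorem~(\ref{prompt}).

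We turn now to~(\ref{noinf}), so let $A,B,X$ be as in that theorem. All three sets are incomplete, and neither $A$ nor $B$ is $X$-recursive. Take $p$ for $A$ and $X$ from~(\ref{prompt}). We first produce a common lower bound $D$ which need not be $\alpha$-r.e. Let $U_i$ be the set of $z$ in column $i$ such that, for some $s$, we have $z\in W^X_{i,s}$ and $B_s\cap z\ne B\cap z$. This is $\Sigma_1(X)$ uniformly in $i$, say $U_i=W^X_{d(i)}$ with $d$ $\alpha$-recursive. For $z$ in column $i$, put
\begin{equation}
z\in D\iff z\text{ enters }W^X_{d(i)}\text{ at some stage }s\text{ with }A_s\cap z\ne A_{p(s)}\cap z
\end{equation}
Then $D$ is $A$-recursive. For, using $A$ we find $t$ with $A_t\cap z=A\cap z$. Only stages $s<t$ can put $z$ in $D$, and these can be examined using $X\le_\alpha A$. Likewise $D$ is $B$-recursive. For, using $B$ we find $t$ with $B_t\cap z=B\cap z$, and examining the stages below $t$ tells us whether $z\in U_i$. If it is, we find the stage $s$ at which $z$ enters $W^X_{d(i)}$ and compute $p(s)$.

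But $D$ is not $X$-recursive. Suppose that $\alpha\setminus D=W^X_i$. The part of $D$ in column $i$ is included in $U_i\subseteq W^X_i$, and so is empty. Hence all of column $i$ is included in $W^X_i$. If $U_i$ were bounded, then for all large $z$ in column $i$ we would have $B\cap z=B_s\cap z$ at the stage $s$ when $z$ enters $W^X_i$, and $B$ would be $X$-recursive. So $U_i$ is unbounded. But then~(\ref{prompt}) puts an element of column $i$ in $D$, a contradiction.

It remains to replace $D$ by an $\alpha$-r.e.\ set, which we do by an argument of Lachlan \cite{La}. Fix indices which compute $D$ from $A$ and from $B$. Each $x$ is eventually agreed with value $D(x)$. Let $Y$ be the $\alpha$-r.e.\ set of all $\langle x,s\rangle$ such that $x$ is agreed at $s$ and is agreed with the other value at some later stage. Then $D(x)$ is the value at any stage $s$ at which $x$ is agreed and $\langle x,s\rangle\notin Y$, and there are such stages. Since $D$ is not $X$-recursive, it follows that $Y\not\le_\alpha X$.

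To see that $Y$ is $A$-recursive, suppose that $x$ is agreed at $s$ with value $v$. Using $A$, find $t>s$ at which the current computation for $x$ from $A$ is true. It remains current forever and has value $D(x)$. So $\langle x,s\rangle\in Y$ if and only if either $v\ne D(x)$ or $x$ is agreed with the other value at a stage between $s$ and $t$. The same argument applies to $B$. As $(L_\alpha,A)$ and $(L_\alpha,B)$ are admissible, we have $Y\le_\alpha A,B$, and~(\ref{noinf}) is proved.

\section{The Construction of Minimal Pairs}\label{s7}

In this section we prove the Theorem on the Existence of Minimal Pairs~(\ref{exist}). So $\alpha$ is refractory, and hence nonprojectible. The two cases of the theorem differ only in how requirements are assigned to priorities, and we isolate what is needed:
\begin{stmt}\label{schedule}
(Schedules) A \emph{schedule} consists of an ordinal $\theta\le\alpha$ and, for each \emph{slot} $j<\theta$, a marker $R_j$ and an \emph{assignment} $a(j,s)<\alpha$, all uniformly $\alpha$-recursive, with $a(j,s)=a(j,m(R_j,s))$. A slot $j$ is \emph{permanent} if $R_j$ is bounded. We require:

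(i) every $\beta<\alpha$ is the final assignment of some permanent slot;

(ii) for each $j<\theta$, the sets $R_{j'}$ for permanent $j'\le j$ have a common bound;

(iii) for each $j<\theta$, every family of markers indexed by $j\times2$ has a window in every $\alpha$-recursive club.
\end{stmt}
If $\alpha$ is not crowded, take $\theta=\alpha$ and $R_j=\{0\}$ and $a(j,s)=j$. If $\alpha$ is $\Sigma_2$-admissible, let $\theta$ be the greatest cardinal $\kappa$, and fix a partial $\Sigma_2$ surjection $\pi$ from $\kappa$ onto $\alpha$. In the notation of~(\ref{approx}), let $a(j,s)=\pi(j,s)$, and let $R_j$ be the closure of $\{0\}\cup\{s+1:q(j,s+1)\ne q(j,s)\}$. The permanent slots are then the members of $\mathrm{dom}(\pi)$, and (i) holds. The permanent slots $\le j$ form a $\Sigma_2$ subset of $j+1<\kappa$, which is therefore $\alpha$-finite. On this set the function $j'\mapsto\max R_{j'}$ is $\Sigma_2$, so (ii) holds by $\Sigma_2$-admissibility. Finally, (iii) is the Proposition on Small Families~(\ref{small}). So in both cases there is a schedule.

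We enumerate sets $A^0,A^1$, putting in at most one ordinal at each stage. Each $\beta=\langle e_0,e_1\rangle$ stands for the requirement that any set computed by $e_0$ from $A^0$ and by $e_1$ from $A^1$ be $\alpha$-recursive. If $\beta=\langle i,k\rangle$ with $k<2$, then $\beta$ also stands for the requirement that $W_i\ne\alpha\setminus A^k$. For the latter, $\beta$ may \emph{act} once, by putting an element of column $\beta$ into $A^k$.

For each slot $j$ we define a set $E_j$ of \emph{open} stages by recursion, where agreement refers to the pair of indices $a(j,s)$:
\begin{stmt}\label{open}
(Open Stages) We put $s\in E_j$ if every $x$ which was agreed at some $r\in E_j$ with $m(R_j,s)\le r<s$ is also agreed at $s$.
\end{stmt}
Also let $b(\beta,s)$ be the least ordinal $\ge\beta$ which exceeds every stage $r<s$ at which some $\beta'\le\beta$ acted. The construction is then as follows:
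\begin{stmt}\label{constr}
(Stage $s$ of the Construction) A slot $j\le s$ \emph{requires attention} through $z$ if $\beta=a(j,s)$ has the form $\langle i,k\rangle$ with $k<2$ and has not yet acted, $z$ is in column $\beta$, $z\in W_{i,s}$, and:

(a) $z\ge m(R_j,s)$;

(b) for no $j'<j$ does $m(R_{j'},s)$ or $m(E_{j'},s)$ lie strictly between $z$ and $s$;

(c) for all $e,x<b(\beta,s)$, every current computation for $e$ and $x$, from $A^0$ or from $A^1$, entered $W_e$ at a stage $\le z$.

If some slot requires attention, take the least such $j$ and the least $z$ for it, and put $z$ in $A^k_{s+1}$. We then say that both $j$ and $\beta$ act at $s$.
\end{stmt}
By clause~(c), an action of $\beta$ at $s$ destroys no current computation with $e,x<b(\beta,s)$. This has two consequences:
\begin{stmt}\label{settle}
(Proposition on Settling) (I)~For fixed $e,x,k$, the current computation for $e$ and $x$ from $A^k$ is destroyed only finitely often. (II)~For each $\gamma<\alpha$ there is a stage after which there is no change in the current computations, or in their absence, for any $e,x<\gamma$.
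\end{stmt}
For (I), suppose that $\beta'$ destroys such a computation at stage $r$. Then $e,x<r$, so that $e,x<b(\beta,s)$ for all $\beta\ge\beta'$ and $s>r$. Hence the successive destroyers form a descending sequence of ordinals. For (II), the Bounding Principle~(\ref{bound}) gives a stage after which no $\beta<\gamma$ acts. From then on, no current computation with $e,x<\gamma$ is destroyed. By~(\ref{bound}) again, all such computations which ever appear have appeared by some bounded stage.

It follows that each $E_j$ is a marker. For, $R_j\subseteq E_j$, so it suffices to consider a limit point $s\notin R_j$ of $E_j$. Suppose that $x$ was agreed at an open stage in $[m(R_j,s),s)$. Then it is agreed at all later open stages below $s$. By~(I), both current computations for $x$ are constant on a final segment of $s$, and so they are still current at $s$. Thus $s\in E_j$.

Now fix a permanent slot $j$. By clause~(ii) of~(\ref{schedule}), choose $\delta>j$ which bounds $R_{j'}$ for all permanent $j'\le j$. The remaining slots below $j$ are those whose markers move after $\delta$, so by~(\ref{bound}) they form an $\alpha$-finite set $T$. The final assignments of the permanent slots $\le j$ form an $\alpha$-finite set as well. So by~(\ref{bound}) we may increase $\delta$ to ensure that no permanent slot $\le j$ acts after $\delta$. Let
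\begin{equation}
F=\{s>\delta: s\in R_{j'}\text{ for all }j'\in T\}
\end{equation}
This is an $\alpha$-recursive club. By clause~(a) of~(\ref{constr}), no slot in $T$ acts at a stage in $F$. Hence no slot $\le j$ requires attention at a stage in $F$.

Let us verify that $A^k$ is not $\alpha$-recursive. Suppose that $W_i=\alpha\setminus A^k$, and let $j$ be a permanent slot with final assignment $\beta=\langle i,k\rangle$. Then $\beta$ never acts, since otherwise $W_i$ would meet $A^k$. So column $\beta$ is included in $W_i$. By~(\ref{bound}), $b(\beta,s)$ is eventually constant. So by~(\ref{settle}) there is $\delta'>\delta$ such that clauses (a) and~(c) hold for slot $j$ whenever $\delta'<z<s$.

The stages $c>\delta'$ in $F$ which are limits of elements of column $\beta$ in $W_{i,c}$ form an $\alpha$-recursive club. By clause~(iii) of~(\ref{schedule}), one of these stages $c$ is a window for the markers $R_{j'},E_{j'}$ with $j'<j$. Every sufficiently large $z<c$ then satisfies clause~(b) at stage $c$. So $j$ requires attention at $c\in F$, which is a contradiction.

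Finally, suppose that $e_0$ computes $D$ from $A^0$ and that $e_1$ computes $D$ from $A^1$. Let $j$ be a permanent slot with final assignment $\langle e_0,e_1\rangle$, and let $\delta,T,F$ be as above. By~(\ref{settle}), for each $\gamma$ there is a stage after which every $x<\gamma$ is agreed with value $D(x)$. Hence $E_j$ is unbounded. For, if it had a greatest element $\gamma$, then only ordinals below $\gamma$ would be relevant to~(\ref{open}), and all large stages would be open. So $G=F\cap E_j$ is an $\alpha$-recursive club. We claim:
\begin{stmt}\label{keep}
If $x$ is agreed with value $v$ at some stage $s_0\in G$, then it is agreed with value $v$ at every later stage in $G$.
\end{stmt}
By~(\ref{open}), $x$ is agreed at all these stages, so only the value is in question. We argue by induction along $G$. At limit points we apply part~(I) of~(\ref{settle}). So suppose that the value is $v$ at $s\in G$, and let $s'$ be the next element of $G$. At most one ordinal is enumerated at stage $s$, and so one of the two computations for $x$ survives that stage. It can be destroyed only by an ordinal $z<s$.

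Suppose that some slot enumerates such a $z$ at a stage $t$ with $s<t<s'$. This is not a permanent slot $\le j$, since $t>\delta$. Nor is it a slot in $T$, by clause~(a), since the marker of such a slot has position $\ge s$. So it is a slot above $j$, and clause~(b) applies to $E_j$ and to the $R_{j'}$ for $j'\in T$. At stage $t$ these markers all have positions $\ge s>z$, and so their positions all equal $t$. But then $t\in G$, contrary to the choice of $s'$. So the surviving computation is still current at $s'$, and the value there is $v$. This proves~(\ref{keep}).

Since $x$ is eventually agreed with value $D(x)$, it follows that $D(x)$ is the value at the first stage in $G$ at which $x$ is agreed. So $D$ is $\alpha$-recursive. Thus the degrees of $A^0$ and $A^1$ form a minimal pair, which completes the proof of~(\ref{exist}).

\section{Conclusions}\label{s8}

The hypotheses in the earlier minimal pair theorems were stated in terms of cardinals, projecta and cofinalities. The two hierarchies of \S\ref{s5} show that the greatest cardinal, the $\Sigma_2$-projectum and the $\Sigma_2$-cofinality do not suffice to decide the question. What also matters is how the levels below $\alpha$ are coded. If one stock of codes keeps pace with all the stages in a recursive club, then the remaining ordinals have no nontrivial infima at all. If it does not, then they have minimal pairs.

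We have not asked which larger lattices embed in the $\alpha$-r.e.\ degrees when $\alpha$ is refractory but not exceptional. Nor have we considered whether the first-order theory of these degrees is undecidable for exceptional $\alpha$. By the Dichotomy Theorem~(\ref{main}), a proof of this could not rely on codings by infima.

\section{Appendix 1: Proof of the Proposition on Selection}\label{app1}

Here we prove~(\ref{select}). Let $f$ be any total $\Sigma_2$ function on $\lambda$. The stage at which the approximation to $f(n)$ settles is a $\Sigma_2$ function of $n$. So by the minimality of $\lambda$, for each $\nu<\lambda$ the approximation is eventually correct on all of $\nu$, and $f\upharpoonright\nu$ is $\alpha$-finite. In particular, we may pass from an unbounded $\Sigma_2$ function on $\lambda$ to the suprema of its initial segments, and so obtain a nondecreasing $g$ with positive values. It follows that $\lambda$ is a regular $\alpha$-cardinal, since an $\alpha$-finite cofinal map from a smaller ordinal into $\lambda$ could be composed with $g$. Hence $\lambda\le\kappa$.

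We next show:
\begin{stmt}\label{star}
If a $\Sigma_2$ function $f:\lambda\to\kappa$ is unbounded in $\kappa$, then so is $f\upharpoonright\nu$ for some $\nu<\lambda$.
\end{stmt}
Suppose not. For $\eta<\kappa$, let $n(\eta)$ be the least $n$ with $f(n)>\eta$. Then $n(\eta)$ is nondecreasing and unbounded in $\lambda$. For $0<\beta<\alpha$, let $\pi_\beta$ be the $<_L$-least surjection from $\kappa$ onto $\beta$, which depends $\alpha$-recursively on $\beta$. Define a surjection $u:\kappa\to\alpha$ by
\begin{equation}
u(\langle\eta,\xi\rangle)=\pi_{g(n(\eta))}(\xi)
\end{equation}
Approximate $u$ by using the approximations to $f$ and $g$ in this formula, with value $0$ when the result is undefined. Given $\eta<\kappa$, once these approximations have settled on $n(\eta)+1$, the approximation to $u$ is correct below $\eta$. So $u$ is tame, contrary to the hypothesis that $\alpha$ is refractory.

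If $\lambda=\kappa$, the identity function would violate~(\ref{star}). So $\lambda<\kappa$. Since $\kappa$ is the $\Sigma_2$-projectum, we obtain:
\begin{stmt}\label{coded}
For each $\mu<\kappa$, every $\Sigma_2$ subset of $\lambda\times\mu$ is $\alpha$-finite.
\end{stmt}

Now let $S$ and $K$ be as in~(\ref{select}). We may assume that $K\subseteq\kappa$. Uniformize $S$ by a $\Sigma_2$ function $f:\lambda\to\kappa$. If $f$ is bounded in $\kappa$, it is $\alpha$-finite by~(\ref{coded}), and we are done. Otherwise take $\nu<\lambda$ as in~(\ref{star}), and send each $n<\lambda$ to the least $l<\nu$ with $f(l)>f(n)$. This map is $\Sigma_2$, and so it is $\alpha$-finite by~(\ref{coded}). As $\lambda$ is regular in $L_\alpha$, the map has a constant value $l$ on some unbounded $\alpha$-finite set $Z\subseteq\lambda$. Then $f\upharpoonright Z$ is bounded by $f(l)<\kappa$, and so it is $\alpha$-finite by~(\ref{coded}).

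\section{Appendix 2: Proof of the Proposition on Incomplete Sets}\label{app2}

Here we prove~(\ref{incomplete}).\footnote{Results of this kind, on the hyperregularity and lowness of incomplete sets when the $\Sigma_2$-cofinality is below the $\Sigma_2$-projectum, go back to Shore \cite{Sh76} and Maass \cite{Ma78}. We give a direct proof of the form which we use.} Let $X$ be $\alpha$-r.e.\ and incomplete, and let $\varphi$ be $\Sigma_1(X)$. Say that $u$ is \emph{witnessed by $s$} if $(L_s,X\cap s)\models\varphi(u)$. Since $X$ is $\alpha$-r.e.\ and regular, the total function $s\mapsto X\cap s$ is $\Sigma_2$. So being witnessed by $s$ is a $\Delta_2$ relation of $u$ and $s$.

Suppose that the Bounding Principle fails for $\varphi$ and an $\alpha$-finite set $K$. Then for each $n<\lambda$, some $u\in K$ satisfies $\varphi$ but is not witnessed by $g(n)$. This is a $\Sigma_2$ relation of $n$ and $u$. So~(\ref{select}) gives an $\alpha$-finite function $f$, with domain $Z$ unbounded in $\lambda$, which chooses such elements. For $n\in Z$, let $H(n)$ be the least stage by which $f(n)$ is witnessed. Then $H$ is both $\Sigma_1(X)$ and $\Sigma_2$, and $H(n)>g(n)$.

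Let $Y$ be any $\alpha$-r.e.\ set, and let $t(x)$ be the least stage $s$ with $Y_s\cap x=Y\cap x$. This is a total $\Sigma_2$ function. By~(\ref{coded}), the set of pairs $(n,n')$ from $Z$ with $g(n')\ge t(H(n))$ is $\alpha$-finite. So there is an $\alpha$-finite map $n\mapsto n'$ on $Z$ which satisfies this inequality. Given $x$, use $X$ to find $n\in Z$ with $H(n)>x$. Then
\begin{equation}
Y\cap x=Y_{H(n')}\cap x
\end{equation}
Hence $x\mapsto Y\cap x$ is $\Sigma_1(X)$, and $Y\le_\alpha X$. As $Y$ was arbitrary, this contradicts the incompleteness of $X$. So the Bounding Principle holds for $\Sigma_1(X)$ formulas. Since $X$ is regular, it follows that $(L_\alpha,X)$ is admissible.

Finally, let $P$ be the set of pairs $(n,n')\in\lambda\times\lambda$ such that some $u\in L_{g(n)}$ satisfies $\varphi$ but is not witnessed by $g(n')$. This set is $\Sigma_2$, and so it is $\alpha$-finite by~(\ref{coded}). By what we have just shown, for each $n$ there is $n'$ with $(n,n')\notin P$. Therefore
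\begin{equation}
\neg\varphi(u)\iff\exists n,n'<\lambda\ [(n,n')\notin P\ \&\ u\in L_{g(n)}\ \&\ u\text{ is not witnessed by }g(n')]
\end{equation}
The right-hand side is $\Sigma_2$. So every $\Pi_1(X)$ relation is $\Sigma_2$, and hence so is every $\Sigma_2(X)$ relation.

\end{document}
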